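\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,fullpage}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\sj}{^{(j)}}
\newcommand{\bbeta}{\bm{\beta}}
\newcommand{\bbar}{\overline{\bm{\beta}}}
\newcommand{\bhat}{\widehat{\bm{\beta}}}
\newcommand{\bgamma}{\bm{\gamma}}
\newcommand{\btheta}{\bm{\theta}}
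\newcommand{\beps}{\bm{\varepsilon}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\bDelta}{\bm{\Delta}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bz}{\bm{z}}
\newcommand{\be}{\bm{e}}
\newcommand{\bg}{\bm{g}}
\newcommand{\bu}{\bm{u}}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Distributed Estimation and Inference for Arbitrary Designs\\ with Optimal Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines, up to logarithmic factors, how much communication is needed to match the full sample oracle in sparse regression when the design and its division among $k$ machines are both arbitrary. For linear and generalized linear models with $d$ covariates and sparsity $s$, we construct a protocol that attains the full sample minimax rate in logarithmically many rounds, with the machines sending about $(k+s)d$ bits in total. There is no eigenvalue condition, no similarity between machines and no upper bound on $k$. Earlier methods for arbitrary designs need about $\min\{ksd,\,kd+d^2\}$ bits. We prove that both terms of the new bound are necessary. The same budget gives a Wald test with full sample efficiency for every $k$. In the Gaussian linear model, a larger budget transmits the likelihood function itself, so that the posterior under every prior is recovered in total variation. For this task $sd$ is replaced by $s^2d$, which is again necessary. The main tool is a sketch of the pooled design whose cost is additive in the number of machines.
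\end{abstract}

\section{Introduction}

High dimensional datasets are often collected or stored on many machines, and moving them to one place may be impractical. The natural benchmark for a distributed procedure is the oracle that sees all $n$ observations. One would like to know when this oracle can be matched, and how much must be communicated in order to match it.

\citet{BFLLZ} and \citet{LLST} studied the divide and conquer algorithm that averages debiased LASSO estimators from $k$ machines, each of which sends one vector of length $d$. In a linear model with sparsity $s$, the oracle rate is retained when $k=O(\sqrt{n/(s^2\log d)})$. For Wald and score tests in generalized linear models, \citet{BFLLZ} require $k=o(\sqrt n/((s\vee s_1)\log d))$, where $s_1$ is the sparsity of the inverse information matrix. These guarantees presuppose a well conditioned design and a random split. Iterative methods relax the bound on $k$ \citep{WKSZ,JLY,FGW}, but they still use local designs as proxies for the pooled one. The oracle needs none of this. Best subset selection and its aggregated versions have prediction error of order $s\log(ed/s)/n$ on \emph{every} design \citep{RWY,RT}, regardless of where the observations are stored.

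We show that a distributed procedure needs none of it either. For every design, every partition and every $k$, our protocol attains the oracle rate with $\tO((k+s)d)$ bits sent by the machines in total, where $\tO$ hides logarithmic factors. It also satisfies an oracle inequality with leading constant one, so the model need not be correct. Local designs may be singular and unrelated to one another, and a machine may hold a single observation. When $k\ge s$, the total is that of one vector per machine, as in simple averaging. We prove that the terms $kd$ and $sd$ are both necessary, however many rounds are allowed.

For inference we obtain two results. The same budget yields a Wald test with full sample efficiency whenever $(s\vee s_1)\log d=o(\sqrt n)$. This is the condition of \citet{BFLLZ} for $k=1$, and it now suffices for every $k$. In the Gaussian linear model, $\tO(kd+s^2(d+k))$ bits transmit the likelihood function accurately enough to reproduce the posterior under any prior on a fine grid of sparse vectors. When $s^2\le d$, the term $s^2d$ is necessary for transmitting the likelihood. These results concern communication. The machines do only light computation, but the center searches over supports, as the oracle does.

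The obstacle is to learn the pooled norm $\|X\bv\|_2$ on all sparse vectors $\bv$. A random projection of $X$ with about $s\log d$ rows preserves this norm \citep{PW,Mai}, but every machine contributes to every row, so the cost is about $ksd$. Sampling rows would avoid the factor $k$, but sampling fails for sparse regression \citep{Mai}. Our sketch instead asks each machine for scalar measurements along directions drawn from an optimal experimental design. The equivalence theorem of \citet{KW} ensures that $\tO(d+k)$ such scalars, summed over \emph{all} machines, do the work of one row of the projection.

The closest results for arbitrary designs are the following. For dense least squares, \citet{Ghadiri} need $\tO(kd+d^2)$ bits; see also \citet{VWW}. Together with random projections, this gives the bound $\min\{ksd,kd+d^2\}$, which is the best we know of. For $k=s=\sqrt d$ it equals $d^2$, whereas ours is $d^{3/2}$. For the LASSO objective, \citet{SCK} recently replaced the factor $k$ by a measure of heterogeneity, which equals $k$ in the worst case. Lower bounds of order $kd$ are known \citep{Shamir,BGMNW}. Our construction borrows precision sampling from \citet{IW} and \citet{AKO}, randomized truncation from \citet{RG}, and the repeated refinement of a crude norm bound from \citet{KLMMS}. Its outer loop is a variant of greedy $Q$-aggregation \citep{Rigollet,DRZ}. The proof of the $sd$ lower bound adapts the stopping argument that \citet{GRT} use for learning parities.

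Section \ref{sec:back} sets out the statistical and communication models. Section \ref{sec:sketch} constructs the sketch, and Sections \ref{sec:est} and \ref{sec:inf} apply it to estimation and inference. Section \ref{sec:lower} gives the lower bounds and Section \ref{sec:disc} discusses what remains open. The main proofs are in Section \ref{sec:proofs}, with auxiliary lemmas in the appendix.

\section{Background and Notation}\label{sec:back}

\subsection{Generic Notation}

Vectors are set in bold, and $\be_1,\dots,\be_d$ are the coordinate vectors. We write $\|\bv\|_q$ for the $\ell_q$ norm and call $\bv$ $s$-sparse if it has at most $s$ nonzero entries. The largest absolute entry of a matrix $X$ is $\|X\|_{\max}$. The letters $c$ and $C$ denote positive absolute constants that may change from line to line. A random sign is uniform on $\{-1,1\}$.

\subsection{Likelihood Framework}

The design $X=(\bX_1,\dots,\bX_n)^T\in\RR^{n\times d}$ is fixed; random designs are covered by conditioning. Its rows are divided in any way among $k$ machines. Machine $j$ holds the block $X\sj$, which has $n_j$ rows, and the corresponding responses $\bY\sj$. We work with the loss of a generalized linear model (GLM) with canonical link,
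\[
\ell(\bbeta)=\sum_{i=1}^n\bigl\{b(\bX_i^T\bbeta)-Y_i\bX_i^T\bbeta\bigr\},\qquad \cL(\bbeta)=\frac1n\EE\,\ell(\bbeta).
\]
Up to an affine transformation, $\cL$ is the Kullback--Leibler risk. We say that the model is \emph{correct at} $\bbeta^*$ if $\EE Y_i=b'(\bX_i^T\bbeta^*)$ for all $i$.

Counting bits requires a bound on the size of the numbers involved. Throughout, $R\ge2$ is a known number that is at least $n$, $d$, $k$, $\|X\|_{\max}$ and $1/\delta$, where $\delta\le1/2$ is the permitted failure probability. It affects only the communication, and only through $\log R$. The notation $\tO$ hides a constant and a fixed power of $\log R$. Let $\cB_s$ be the set of $s$-sparse vectors with entries in $[-R,R]$.

\begin{condition}\label{con:glm}
(i) The errors $\varepsilon_i=Y_i-\EE Y_i$ are independent and satisfy $\EE e^{t\varepsilon_i}\le e^{\sigma^2t^2/2}$ for all $t$. (ii) $1\le b''\le\kappa$ on $\RR$. (iii) The known constants $\kappa$, $\sigma$ and $1/\sigma$, and the numbers $|\EE Y_i-b'(0)|$, are at most $R$.
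\end{condition}

The linear model has $b(x)=x^2/2$ and $\kappa=1$. Part (ii) also covers correct logistic and Poisson models with $|\bX_i^T\bbeta^*|\le M$, an assumption made by \citet{BFLLZ}. It suffices to continue $b$ quadratically outside $[-M,M]$ and to divide $b$ and the responses by $\min_{|x|\le M}b''(x)$.

\subsection{Communication Protocols}

A center without data coordinates the machines and reports the result. In one round it sends each machine a message and receives a reply. Messages are self-delimiting bit strings. The \emph{cost} of a protocol is the total number of bits sent by the machines, averaged over the protocol's random choices and maximized over the data. This is the usual blackboard cost \citep{BGMNW,Ghadiri}. We also record the \emph{downlink}, which counts the bits sent by the center, separately for each recipient.

Under the hypotheses of our results, every real number that a machine sends has size at most $R^C$; a larger number is replaced by zero. It is rounded at random, without bias, to an adjacent multiple of $R^{-C'}$, where $C'$ is a sufficiently large constant. Each number thus takes $O(\log R)$ bits.

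\section{A Distributed Sketch of the Design}\label{sec:sketch}

Let $V\subset[-R,R]^d$ be a finite set known to all parties. Suppose that the center knows a function $h:V\to[1/R,\infty)$ with $\|X\bv\|_2^2\le h(\bv)$. The next theorem turns this upper bound into unbiased estimates.

\begin{theorem}\label{thm:sketch}
For every integer $r\ge1$ there is a two-round protocol with cost
\[
O\bigl(kd\log^2R+r(d+k)\log^4R\bigr)
\]
and downlink $\tO(r(d+k)\log(|V|+d))$ that has the following property. With probability at least $1-1/R$ the first round succeeds. Conditionally on any successful first round, the center obtains, for each $\bv\in V$, i.i.d.\ variables $Q_1(\bv),\dots,Q_r(\bv)$ with
\[
\EE\,Q_i(\bv)=\frac{\|X\bv\|_2^2}{h(\bv)},\qquad \EE\,Q_i(\bv)^2\le C.
\]
The bounds on cost and downlink hold even when $h$ is not a valid upper bound.
\end{theorem}

\begin{remark}\label{rem:mom}
Let $0<\epsilon<1$. Take $C\log(R|V|)$ groups of $C\epsilon^{-2}$ variables and form the median of the group means. By Chebyshev's and Hoeffding's inequalities, this estimates $\|X\bv\|_2^2/h(\bv)$ to within $\epsilon$, simultaneously for all $\bv\in V$, with probability at least $1-2/R$. The cost is $\tO(kd+\epsilon^{-2}(d+k)\log(2|V|))$. Adding up local random projections would cost about $\epsilon^{-2}kd\log|V|$.
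\end{remark}

We now describe the protocol. Add to $V$ any coordinate vectors that it lacks, with $h=nR^2$. Then replace each $\bv$ by $\bv/\sqrt{h(\bv)}$, so that $\|X\bv\|_2\le1$ on $V$. The machines need not know this scaling, because the center can rescale their answers. Since $V$ spans $\RR^d$, the theorem of \citet{KW} provides a probability distribution $\mu$ on $V$ such that
\begin{equation}\label{eq:kw}
M=\sum_{\bw}\mu_{\bw}\bw\bw^T\ \text{ is invertible},\qquad \bv^TM^{-1}\bv\le d\quad\text{for all }\bv\in V.
\end{equation}
By Carath\'eodory's theorem we may take $\mu$ to have at most $2d^2$ support points.

In the first round, machine $j$ draws an $m\times n_j$ matrix $G_j$ of random signs, with $m=\lceil C\log R\rceil$. It sends the rounded version $\widetilde X\sj$ of $G_jX\sj/\sqrt m$. For $\bw$ in the support of $\mu$, the center sets
\[
p_{j\bw}=4\|\widetilde X\sj\bw\|_2^2+\frac1d,\qquad \tau_j=d\sum_{\bw}\mu_{\bw}p_{j\bw}\ \ge1 .
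\]
It gives up if $\sum_j\tau_j>16d+3k$. The number $\tau_j$ determines machine $j$'s share of the communication.

The second round consists of $r$ independent repetitions, run in parallel. In one repetition the following is done independently for each machine $j$. The machine draws a vector $\bxi$ of $n_j$ random signs, which defines $a(\bv)=\bxi^TX\sj\bv$. In a \emph{probe}, the center draws $\bw$ with probability $d\mu_{\bw}p_{j\bw}/\tau_j$ and the machine returns the rounded value $y$ of $a(\bw)$. The value of this probe at $\bv$ is
\begin{equation}\label{eq:probe}
\frac{\tau_j}{d\,p_{j\bw}}\;y\;\bw^TM^{-1}\bv .
\end{equation}
A \emph{reading of precision $P$} is the average of $\lceil P\tau_j\rceil$ independent probes, all made with the same $\bxi$. The same probes serve every $\bv$.

Let $J=\lceil\log_2k\rceil$, and let $K$ be an odd integer equal to a large constant times $J+1$, up to rounding. The center draws a depth $D\in\{0,\dots,J\}$ with $\PP(D\ge l)=2^{-l}$. At each level $l\le D$ it takes two readings $a_l'$ and $a_l''$ of precision $2^l$. It also takes the median $a_l^\circ$ of $K$ further readings of precision $16K2^l$. For a given $\bv$, let $N$ be the first level at which $|a_l^\circ|>2^{-l/2}$, with $N=J$ if there is none. The readings up to level $D$ determine whether $N\le D$, so the center can compute
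\begin{equation}\label{eq:Q}
Q\sj(\bv)=\ind\{N\le D\}\,2^N a_N'a_N'' .
\end{equation}
The repetition returns $Q(\bv)=\sum_jQ\sj(\bv)$. A machine with a large value of $a(\bv)$ is measured well enough at low precision. Machines with small values need high precision, but only a small random fraction of them is asked for it.

\section{Accuracy of Distributed Estimation}\label{sec:est}

\subsection{Greedy Aggregation}

The sketch needs an upper bound $h$, and initially only a very crude one is available. We improve the bound and the estimate together. Consider a general loss $\ell(\bbeta)=\sum_i\varphi_i(\bX_i^T\bbeta)$, where $\varphi_i$ is known to the machine that holds row $i$. Let $\Theta\subset[-R,R]^d$ be a finite set of candidates and let $\eta>0$ be a tolerance.

Set $\alpha=1/(4\kappa)$ and $T=\lceil C\kappa\log R\rceil$. Start from any $\bbar_0=\bbeta_0\in\Theta$ and the constant function $h_0=4nd^2R^4$ on $\Theta$. For $t=0,\dots,T-1$, perform three steps.
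\begin{enumerate}
\item Each machine sends the gradient of its part of $\ell$ at $\bbar_t$. Let $\bg_t$ be the sum.
\item Apply Remark \ref{rem:mom} to $V=\Theta-\bbar_t$ with the bound $h_t$ and $\epsilon=1/64$. Call the estimates $\widehat q(\bbeta)$, and put $u_t(\bbeta)=h_t(\bbeta)\{\max(\widehat q(\bbeta),0)+1/64\}$.
\item The center computes and announces
\[
\bbeta_{t+1}\in\argmin_{\bbeta\in\Theta}\bigl\{\bg_t^T(\bbeta-\bbar_t)+u_t(\bbeta)/4\bigr\}.
\]
It sets $\bbar_{t+1}=(1-\alpha)\bbar_t+\alpha\bbeta_{t+1}$ and $h_{t+1}(\bbeta)=2u_t(\bbeta)+2u_t(\bbeta_{t+1})+\eta$.
\end{enumerate}
The outputs are the last candidate $\bhat=\bbeta_T$ and the aggregate $\bbar=\bbar_T=\sum_{t=0}^Tc_t\bbeta_t$. The weights $c_0=(1-\alpha)^T$ and $c_t=\alpha(1-\alpha)^{T-t}$, $t\ge1$, sum to one. The following guarantee involves no statistical model.

\begin{proposition}\label{prop:agg}
Suppose that $1\le\varphi_i''\le\kappa\le R$, $|\varphi_i'(0)|\le R$ and $1/R\le\eta\le R$. The protocol uses $O(\kappa\log R)$ rounds and has cost
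\[
O\bigl(\kappa kd\log^3R+\kappa(d+k)\log(R|\Theta|)\log^5R\bigr)
\]
and downlink $\tO(\kappa(d+k)\log^2(2|\Theta|))$. With probability at least $1-1/R$, for all $\bbeta\in\Theta$ and all $t\le T$,
\begin{gather}
h_t(\bbeta)\ge\|X(\bbeta-\bbar_t)\|_2^2\vee\|X(\bbeta-\bbeta_t)\|_2^2,\label{eq:valid}\\
\ell(\bbar)+\frac1{32}\sum_{t=0}^Tc_th_t(\bbeta)\le\ell(\bbeta)+\eta.\label{eq:agg}
\end{gather}
\end{proposition}

\subsection{The High-Dimensional Linear and Generalized Linear Models}

We take $\Theta$ to be a fine grid in $\cB_s$. Define the oracle rate and the sparse eigenvalue of the pooled design by
\[
\rho=\frac{\sigma^2\{s\log(ed/s)+\log(1/\delta)\}}{n},\qquad
\lambda_{2s}=\min\Bigl\{\frac{\|X\bv\|_2^2}{n}:\ \bv\text{ is }2s\text{-sparse},\ \|\bv\|_2=1\Bigr\}.
\]

\begin{theorem}\label{thm:main}
Suppose that Condition \ref{con:glm} holds. There is a protocol with $O(\kappa\log R)$ rounds, cost $\tO(\kappa(k+s)d)$ and downlink $\tO(\kappa s^2(d+k))$ such that, for every design and every partition, the following statements hold with probability at least $1-\delta$.
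\begin{enumerate}
\item[(i)] Whether or not the model is correct,
\[
\cL(\bbar)\le\min_{\bbeta\in\cB_s}\cL(\bbeta)+C\rho .
\]
\item[(ii)] If the model is correct at $\bbeta^*\in\cB_s$, then the $s$-sparse estimator $\bhat$ satisfies
\[
\frac1n\|X(\bhat-\bbeta^*)\|_2^2\le C\kappa\rho,\qquad\text{and hence}\qquad \|\bhat-\bbeta^*\|_2^2\le\frac{C\kappa\rho}{\lambda_{2s}} .
\]
\end{enumerate}
\end{theorem}

The rate $\rho$ is the full sample minimax rate for sparse regression and sparse aggregation \citep{RWY,RT}. Neither the rate nor the communication involves a condition number of the design.

\begin{remark}
Sparsity plays no special role. For any finite $\Theta\subset[-R,R]^d$, the same proof, with a union bound in place of Lemma \ref{lem:noise}, gives $\cL(\bbar)\le\min_\Theta\cL+C\sigma^2\log(|\Theta|/\delta)/n$ at the cost stated in Proposition \ref{prop:agg}.
\end{remark}

\section{Distributed Hypothesis Tests and Likelihood Inference}\label{sec:inf}

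\subsection{A Wald Test for Any Number of Machines}

Consider the first coefficient, and let $X_{-1}$ be the design without its first column. We use the debiasing construction of \citet{ZZ} and \citet{vdG}, with both pilot estimators computed by greedy aggregation.

Let $\bhat$ be as in Theorem \ref{thm:main} with $\delta=1/d$, and put $\widehat\nu_i=b''(\bX_i^T\bhat)$. Run the protocol again with design $X_{-1}$, losses $\varphi_i(x)=\widehat\nu_i(X_{i1}-x)^2/2$ and $\eta=1$. Call its sparse output $\widehat\bgamma$, and let $\widehat\bz=X\be_1-X_{-1}\widehat\bgamma$. Two more numbers from each machine then give
\[
\widehat I=\sum_{i=1}^n\widehat\nu_i\widehat z_i^{\,2},\qquad
\widehat\beta_1^{\,d}=\widehat\beta_1+\frac1{\widehat I}\sum_{i=1}^n\widehat z_i\bigl\{Y_i-b'(\bX_i^T\bhat)\bigr\}.
\]
A single coefficient is not identified on every design, so some condition is needed. Ours concerns only the pooled design.

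\begin{condition}\label{con:wald}
The model is correct at $\bbeta^*\in\cB_s$, and $\Var(Y_i)=\phi\nu_i$, where $\nu_i=b''(\bX_i^T\bbeta^*)$ and $\phi>0$ is known. For some constant $U$, the function $b''$ is $U$-Lipschitz. There is an $s$-sparse $\bgamma^*\in[-R,R]^{d-1}$ such that $\bz=X\be_1-X_{-1}\bgamma^*$ satisfies $\|\bz\|_\infty\le U$, $\|\bz\|_2^2\ge n/U$ and
\[
\Bigl|\sum_{i=1}^n\nu_iz_i(X_{-1}\btheta)_i\Bigr|\le U\sqrt{s\log d}\;\|X_{-1}\btheta\|_2\qquad\text{for all $3s$-sparse }\btheta.
\]
\end{condition}

\begin{theorem}\label{thm:wald}
Suppose that Conditions \ref{con:glm} and \ref{con:wald} hold with $\sigma,\kappa,\phi,U$ fixed. Let $n,d\to\infty$ with $s\log d=o(\sqrt n)$. The protocol has cost $\tO((k+s)d)$ and, for every sequence of $k$ and of partitions,
\[
\sqrt{\widehat I/\phi}\;\bigl(\widehat\beta_1^{\,d}-\beta_1^*\bigr)\leadsto N(0,1),\qquad
\frac{\widehat I}{\sum_i\nu_iz_i^2}\to1\quad\text{in probability}.
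\]
\end{theorem}

\begin{remark}
Under the GLM conditions of \citet{BFLLZ}, with $s$ replaced by $s\vee s_1$ and $s\log d=o(\sqrt n)$, Condition \ref{con:wald} holds with probability tending to one. Take $\bgamma^*$ to be the population coefficient of the $\nu$-weighted regression of the first covariate on the others. Hoeffding's inequality bounds each sum $\sum_i\nu_iz_iX_{il}$, $l\ge2$, by a multiple of $\sqrt{n\log d}$, and it keeps the $3s$-sparse eigenvalues away from zero. The variance $\phi/\sum_i\nu_iz_i^2$ is then asymptotically that of the full sample debiased estimator.
\end{remark}

\subsection{Transmitting the Likelihood}

In the Gaussian linear model, one summary can serve all Bayesian procedures at once. Let $\bY\sim N(X\bbeta^*,\sigma^2I)$ with $1/R\le\sigma\le R$, where $\bbeta^*$ lies in a finite set $\Theta\subset[-R,R]^d$. The full sample likelihood is proportional to
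\[
\Lambda(\bbeta)=\exp\bigl[-\{\ell(\bbeta)-\ell(\bbar)\}/\sigma^2\bigr].
\]

\begin{theorem}\label{thm:lik}
Let $H\ge\log(|\Theta|/\delta)$ and $1/R\le\zeta\le1$. There is a protocol with $O(\log R)$ rounds and cost $\tO(kd+(d+k)H^2/\zeta^2)$ that outputs a function $\widetilde\Lambda\ge0$ on $\Theta$ with the following property. For every design and every partition, with probability at least $1-\delta$ over the data and all rounds but the last,
\begin{equation}\label{eq:lik}
\EE\bigl|\widetilde\Lambda(\bbeta)-\Lambda(\bbeta)\bigr|\le\zeta\Lambda(\bbeta)+e^{-H}\Lambda(\bbeta^*)\qquad\text{for all }\bbeta\in\Theta,
\end{equation}
where the expectation is over the last round.
\end{theorem}

\begin{corollary}\label{cor:post}
Let $\pi$ be any prior on $\Theta$. The expected total variation distance between the posteriors proportional to $\pi\widetilde\Lambda$ and to $\pi\Lambda$ is at most $\zeta+\delta+e^{-H}/\pi(\bbeta^*)$. If $\bbeta^*$ is drawn from $\pi$, it is at most $\zeta+2\delta$.
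\end{corollary}

The protocol does not depend on the prior. For a grid of mesh $R^{-C}$ in $\cB_s$ we may take $H=O(s\log R)$, and the cost becomes $\tO(kd+s^2(d+k)/\zeta^2)$.

\section{Lower Bounds on Communication}\label{sec:lower}

The bounds in this section allow unlimited rounds, downlink, computation and shared randomness. A protocol may depend on $\sigma$, $s$ and the local sample sizes.

\begin{theorem}\label{thm:lower}
Let $1\le A\le d$, $1\le s\le cd$, $k\ge64A\log d$ and $R=(kd)^4$. Suppose that cost $B$ suffices to guarantee
\begin{equation}\label{eq:target}
\PP\Bigl(\|\bhat-\bbeta^*\|_2^2\le\frac{A\sigma^2s\log d}{n\lambda_{2s}}\Bigr)\ge0.9
\end{equation}
in every linear model on $k$ machines that satisfies Condition \ref{con:glm} and is correct at some $\bbeta^*\in\cB_s$. Then
\[
\text{(i)}\quad B\ge\frac{c\,kd}{A\log d},\qquad\qquad\text{(ii)}\quad B\ge c\,sd\quad\text{if }s\ge\log d.
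\]
Part (ii) holds already for Gaussian errors and i.i.d.\ standard Gaussian rows.
\end{theorem}

Any $s$-sparse estimator whose prediction error is at most $A\sigma^2s\log d/n$ with probability $0.9$ satisfies \eqref{eq:target}. If $s<\log d$, then $s<k$ and part (i) suffices. In the stated range, the cost $(k+s)d$ of Theorem \ref{thm:main}(ii) is therefore optimal up to logarithmic factors. Part (i) is a version of the bound of \citet{BGMNW}, and we give a short proof for completeness.

Transmitting the likelihood is more expensive than estimation, even from a single machine.

\begin{theorem}\label{thm:lowerlik}
Let $C\le s\le cd$, $k=1$, $n=d$ and $\bY\sim N(\bm 0,I)$. Let $\Theta$ consist of the $s$-sparse vectors in $\{-1,0,1\}^d$. Suppose that a protocol outputs estimates of all the ratios $\Lambda(\bbeta)/\Lambda(\bm 0)$. Suppose also that, for each design with $X^TX\preceq2I$ and each $\bbeta\in\Theta$, the event that the ratio is at least $e^{-2s}$ and its estimate is wrong by more than a factor of $4$ has probability at most $c$. Then the cost is at least $c\,d\min(s^2,d)$.
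\end{theorem}

Here $|\Theta|\ge e^{3s}$. By Markov's inequality, \eqref{eq:lik} therefore implies the hypothesis of Theorem \ref{thm:lowerlik} when $\zeta$ and $\delta$ are small constants.

\section{Discussion}\label{sec:disc}

Bounds on the number of machines, random splitting and well conditioned local designs are needed by particular algorithms. They are not needed to match the oracle. Removing all three raises the total cost of sparse estimation from about $kd$ to about $(k+s)d$ bits, which is only a logarithmic change when machines are numerous.

Several questions remain open. We have not optimized the logarithmic factors. Counting messages in both directions, our protocol uses $\tO((k+s^2)d)$ bits when $s^2\le d$ and $\kappa$ is fixed, and we do not know whether $s^2$ can be replaced by $s$ there. Theorem \ref{thm:lower} does not cover $k$ of smaller order than $\log d$, or dense estimators judged by prediction error alone. Finally, the center's running time is exponential in $s$. Polynomial time should not be expected in this generality. Under a standard complexity assumption, even the oracle cannot attain the fast rate on all designs in polynomial time with a sparse output \citep{ZWJ}. It would be useful to identify the designs on which the sketch can be decoded efficiently.

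\section{Proofs}\label{sec:proofs}

Replacing $R$ by a fixed power of $R$ changes costs only by constant factors. We use this freely when applying one result within the proof of another.

\subsection{Proofs for Section \ref{sec:sketch}}

\begin{proof}[Proof of Theorem \ref{thm:sketch}]
For a fixed vector $\bu$, the quantity $\|G_j\bu\|_2^2/m$ lies between $\|\bu\|_2^2/2$ and $2\|\bu\|_2^2$ with probability at least $1-2e^{-cm}$ \citep{Achlioptas}. Apply this to the at most $2kd^2$ vectors $X\sj\bw$ with $\mu_{\bw}>0$. Rounding changes each norm $\|G_jX\sj\bw\|_2/\sqrt m$ by at most $1/(2\sqrt d)$. Hence, with probability at least $1-1/R$, for all such $j$ and $\bw$,
\begin{equation}\label{eq:p}
\|X\sj\bw\|_2^2\le p_{j\bw}\le16\|X\sj\bw\|_2^2+3/d .
\end{equation}
We call the first round successful when \eqref{eq:p} holds. Since $\sum_j\|X\sj\bw\|_2^2=\|X\bw\|_2^2\le1$, success implies $\sum_j\tau_j\le16d+3k$.

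A reading of precision $P\ge1$ uses at most $2P\tau_j$ probes. In one repetition, the expected number of probes of machine $j$ is thus at most
\[
\sum_{l=0}^J2^{-l}\cdot2(16K^2+2)2^l\tau_j\le C\tau_j\log^3R .
\]
A probe takes $O(\log R)$ bits from the machine and $O(\log(|V|+d))$ bits from the center. The second round is run only if $\sum_j\tau_j\le16d+3k$, so the bounds on cost and downlink hold for every input.

Condition on a successful first round, and fix $\bv$ and $j$. Write $a=a(\bv)$ and $q_j=\|X\sj\bv\|_2^2$, so that $\sum_jq_j\le1$. Then $\EE a^2=q_j$, and Khintchine's inequality gives $\EE a^4\le Cq_j^2$ and $\EE a^8\le Cq_j^4$.

We first study one probe. Given $\bxi$, the mean of \eqref{eq:probe} is $\sum_{\bw}\mu_{\bw}a(\bw)\bw^TM^{-1}\bv=a$, by linearity of $a(\cdot)$. Rounding adds a variance of at most $1/d\le p_{j\bw}$ to $y$. The conditional second moment of \eqref{eq:probe} is therefore at most $\tau_jS$, where
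\[
S=1+\sum_{\bw}\lambda_{\bw}\frac{a(\bw)^2}{p_{j\bw}},\qquad \lambda_{\bw}=\frac{\mu_{\bw}(\bw^TM^{-1}\bv)^2}{d}.
\]
Here we used $\sum_{\bw}\lambda_{\bw}=\bv^TM^{-1}\bv/d\le1$, which is \eqref{eq:kw}. Given $\bxi$, a reading of precision $P$ thus has mean $a$ and variance at most $S/P$. By \eqref{eq:p}, $a(\bw)/\sqrt{p_{j\bw}}$ is sub-Gaussian with variance proxy one, so $\EE\exp\{a(\bw)^2/(4p_{j\bw})\}\le\sqrt2$. Jensen's inequality gives $\EE e^{S/4}\le e^{1/4}\sqrt2<2$. In particular $\EE S^4\le C$.

We next study the stopping level. Imagine that readings are taken at all levels $0,\dots,J$, independently of $D$. Let $\cE$ be the event that $|a_l^\circ-a|\le2^{-l/2}/2$ for all $l$. If $S\le K$, Chebyshev's inequality shows that each of the $K$ readings behind $a_l^\circ$ violates this bound with conditional probability at most $1/4$. By Hoeffding's inequality and the choice of $K$,
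\[
\PP(\cE^c)\le2e^{-K/4}+(J+1)e^{-K/8}\le4^{-J}.
\]
Suppose that $\cE$ occurs. If $N>0$, the threshold was not crossed at level $N-1$, so $|a|\le\frac32\,2^{-(N-1)/2}$. If $N<J$, it was crossed at level $N$, so $|a|\ge2^{-N/2}/2$. Hence, on the whole sample space,
\begin{equation}\label{eq:N}
2^Na^4\le5a^2+a^4+2^Ja^4\ind_{\cE^c},\qquad 2^{-N}\le4a^2+2^{-J}+\ind_{\cE^c}.
\end{equation}

Given $\bxi$ and $N$, the variables $D$, $a_N'$ and $a_N''$ are independent, and $D\ge N$ has probability $2^{-N}$. By \eqref{eq:Q}, $\EE\,Q\sj=\EE a^2=q_j$ and
\[
\EE(Q\sj)^2\le\EE\bigl[2^N(a^2+2^{-N}S)^2\bigr]\le2\EE[2^Na^4]+2\EE[2^{-N}S^2].
\]
The Cauchy--Schwarz inequality gives $\EE[2^Ja^4\ind_{\cE^c}]\le Cq_j^2$, $\EE[a^2S^2]\le Cq_j$ and $\EE[S^2\ind_{\cE^c}]\le C2^{-J}$. Together with \eqref{eq:N} and $2^{-J}\le1/k$, these yield $\EE(Q\sj)^2\le C(q_j+1/k)$. The $Q\sj$ are independent across machines. Their sum therefore has mean $\sum_jq_j\le1$ and variance at most $C\sum_j(q_j+1/k)\le2C$.
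\end{proof}

\subsection{Proofs for Section \ref{sec:est}}

\begin{proof}[Proof of Proposition \ref{prop:agg}]
Each iteration uses one gradient per machine, one sketch with $r=O(\log(R|\Theta|))$ and one announcement. This gives the bounds on rounds, cost and downlink. Run the sketches with a power of $R$ so large that the $T$ failure probabilities in Remark \ref{rem:mom} sum to at most $1/R$. Each sketch uses fresh randomness. We work on the event that no sketch supplied with a valid bound fails.

Write $f(\bv)=\|X\bv\|_2^2$. Inequality \eqref{eq:valid} holds at $t=0$. If it holds at $t$, then
\begin{equation}\label{eq:u}
f(\bbeta-\bbar_t)\le u_t(\bbeta)\le f(\bbeta-\bbar_t)+h_t(\bbeta)/32 .
\end{equation}
Consequently $h_{t+1}(\bbeta)\ge f\bigl(\bbeta-\bbar_t-x(\bbeta_{t+1}-\bbar_t)\bigr)$ for all $x\in[0,1]$. The choices $x=\alpha$ and $x=1$ give \eqref{eq:valid} at $t+1$.

The gradients have entries of size at most $R^C$. Their rounding can thus be made fine enough that $|(\bg_t-\nabla\ell(\bbar_t))^T(\bbeta-\bbar_t)|\le\eta/8$ on $\Theta$. Fix $\bbeta\in\Theta$. Using $\varphi_i''\le\kappa$, $\kappa\alpha/2=1/8$ and \eqref{eq:u}, and then the definition of $\bbeta_{t+1}$, we get
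\begin{align*}
\frac{\ell(\bbar_{t+1})-\ell(\bbar_t)}{\alpha}
&\le\bg_t^T(\bbeta_{t+1}-\bbar_t)+\frac{u_t(\bbeta_{t+1})}8+\frac\eta8\\
&\le\bg_t^T(\bbeta-\bbar_t)+\frac{u_t(\bbeta)}4-\frac{u_t(\bbeta_{t+1})}8+\frac\eta8 .
\end{align*}
Since $\varphi_i''\ge1$, \eqref{eq:u} also gives
\[
\bg_t^T(\bbeta-\bbar_t)\le\ell(\bbeta)-\ell(\bbar_t)-\frac{u_t(\bbeta)}2+\frac{h_t(\bbeta)}{64}+\frac\eta8 .
\]
Moreover $u_t(\bbeta)/4+u_t(\bbeta_{t+1})/8\ge(h_{t+1}(\bbeta)-\eta)/16$. Combining these bounds,
\[
\ell(\bbar_{t+1})-\ell(\bbeta)\le(1-\alpha)\{\ell(\bbar_t)-\ell(\bbeta)\}+\alpha\Bigl\{\frac{h_t(\bbeta)}{64}-\frac{h_{t+1}(\bbeta)}{16}+\frac\eta2\Bigr\}.
\]
Let $\Phi_t=\ell(\bbar_t)-\ell(\bbeta)+\alpha h_t(\bbeta)/32$. As $1-\alpha\ge1/2$, the last display implies
\[
\Phi_{t+1}+\frac{\alpha}{32}h_{t+1}(\bbeta)\le(1-\alpha)\Phi_t+\frac{\alpha\eta}2 .
\]
Iterating, we obtain $\Phi_T+\frac1{32}\sum_{t=1}^Tc_th_t(\bbeta)\le c_0\Phi_0+\eta/2$. Finally $\Phi_0+h_0/32\le R^C$, so $c_0(\Phi_0+h_0/32)\le\eta/2$ by the choice of $T$. This proves \eqref{eq:agg}.
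\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\varphi_i(x)=b(x)-Y_ix$ and $\eta=\sigma^2$. Let $\Theta$ consist of the points of $\cB_s$ whose entries are multiples of $R^{-C}$. Then $\log|\Theta|=O(s\log R)$, and the communication bounds follow from Proposition \ref{prop:agg} and $ks\le kd$. On $[-R,R]^d$, the function $n\cL$ has a Lipschitz constant polynomial in $R$. For large $C$, rounding any $\bbeta\in\cB_s$ toward zero therefore gives $\bbeta^\circ\in\Theta$ with
\[
n|\cL(\bbeta^\circ)-\cL(\bbeta)|\le\sigma^2,\qquad\kappa\|X(\bbeta^\circ-\bbeta)\|_2^2\le\sigma^2 .
\]
With probability at least $1-\delta$, three events occur. First, all $|\varphi_i'(0)|$ are at most a fixed power of $R$. Second, \eqref{eq:valid} and \eqref{eq:agg} hold. Third, by Lemma \ref{lem:noise},
\begin{equation}\label{eq:noise}
|\beps^TX\bv|\le\omega\|X\bv\|_2\quad\text{for all $2s$-sparse }\bv,\qquad\text{where }\omega^2=Cn\rho.
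\end{equation}

For (i), let $\bbeta^\circ$ be the rounding of a minimizer of $\cL$ over $\cB_s$, and put $x_t=\|X(\bbeta_t-\bbeta^\circ)\|_2$. Since $\ell(\bbeta)=n\cL(\bbeta)-\beps^TX\bbeta$,
\[
n\cL(\bbar)-n\cL(\bbeta^\circ)=\ell(\bbar)-\ell(\bbeta^\circ)+\sum_tc_t\beps^TX(\bbeta_t-\bbeta^\circ)
\le\sigma^2+\sum_tc_t\Bigl(\omega x_t-\frac{x_t^2}{32}\Bigr)\le\sigma^2+8\omega^2 .
\]
For (ii), we have $\nabla\ell(\bbeta^*)=-X^T\beps$, so Lemma \ref{lem:err} applies by \eqref{eq:noise}. The bound in $\ell_2$ norm follows because $\bhat-\bbeta^*$ is $2s$-sparse.
\end{proof}

\subsection{Proofs for Section \ref{sec:inf}}

\begin{proof}[Proof of Theorem \ref{thm:wald}]
The cost is that of two runs of the protocol of Theorem \ref{thm:main}, and the rounding of the two final sums is negligible. In this proof constants may depend on $\sigma,\kappa,\phi,U$, and all bounds hold with probability tending to one. Put $\omega=\sqrt{s\log d}$, $\bDelta=\bhat-\bbeta^*$ and $\langle\bu,\bv\rangle=\sum_i\widehat\nu_iu_iv_i$. Since $1\le\widehat\nu_i\le\kappa$, the norm of this inner product is equivalent to $\|\cdot\|_2$.

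Theorem \ref{thm:main} gives $\|X\bDelta\|_2\le C\omega$, whence $\sum_i(\widehat\nu_i-\nu_i)^2\le C\omega^2$. By Condition \ref{con:wald} and the Cauchy--Schwarz inequality,
\[
|\langle\bz,X_{-1}\btheta\rangle|\le C\omega\|X_{-1}\btheta\|_2\qquad\text{for all $3s$-sparse }\btheta.
\]
This is the hypothesis of Lemma \ref{lem:err} for the second run, at the point $\bgamma^*$. Hence $\|\widehat\bz-\bz\|_2\le C\omega$, and the last display also holds with $\widehat\bz$ in place of $\bz$. Writing $I=\sum_i\nu_iz_i^2\asymp n$, we further get $|\widehat I-I|\le C\omega\sqrt n=o(n)$.

Now $X\bDelta=\Delta_1\widehat\bz+X_{-1}\btheta$, where $\btheta=\bDelta_{-1}+\Delta_1\widehat\bgamma$ is $3s$-sparse. In the inner product $\langle\cdot,\cdot\rangle$, the cosine of the angle between $\widehat\bz$ and $X_{-1}\btheta$ is $O(\omega/\sqrt n)=o(1)$. Therefore $\|X_{-1}\btheta\|_2\le C\|X\bDelta\|_2\le C\omega$, and $|\langle\widehat\bz,X_{-1}\btheta\rangle|\le C\omega^2$.

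Let $r_i=b'(\bX_i^T\bbeta^*)-b'(\bX_i^T\bhat)+\widehat\nu_i\bX_i^T\bDelta$. Then $|r_i|\le\min\{U(\bX_i^T\bDelta)^2,\kappa|\bX_i^T\bDelta|\}$, so
\[
\Bigl|\sum_i\widehat z_ir_i\Bigr|\le U^2\|X\bDelta\|_2^2+\kappa\|\widehat\bz-\bz\|_2\|X\bDelta\|_2\le C\omega^2 .
\]
By \eqref{eq:noise}, $|(\widehat\bz-\bz)^T\beps|\le C\omega^2$. The definition of $\widehat\beta_1^{\,d}$ now yields
\[
\widehat I\,(\widehat\beta_1^{\,d}-\beta_1^*)=\bz^T\beps+(\widehat\bz-\bz)^T\beps+\sum_i\widehat z_ir_i-\langle\widehat\bz,X_{-1}\btheta\rangle=\bz^T\beps+o(\sqrt n).
\]
The summands of $\bz^T\beps$ are independent and centered, with bounded third moments and total variance $\phi I$. Lyapunov's central limit theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lik}]
Run greedy aggregation on $\Theta$ with $\kappa=1$ and $\eta=\sigma^2$. Then collect the gradient $\bg$ at $\bbar$, and apply Theorem \ref{thm:sketch} to $\Theta-\bbar$ with the bound $h_T$ and $r=\lceil CH^2/\zeta^2\rceil$. This has the stated cost.

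With probability at least $1-\delta$, the responses are at most a fixed power of $R$, \eqref{eq:valid} and \eqref{eq:agg} hold, the first round of the final sketch succeeds, and the hypothesis of Lemma \ref{lem:err} holds with $\omega^2=C\sigma^2H$. The last claim is a union bound over $\Theta$. Condition on this event. The lemma gives $\ell(\bbeta^*)-\ell(\bbar)\le C\sigma^2H$. Since $c_T=1/4$, \eqref{eq:agg} gives $h_T(\bbeta)\le128\{\ell(\bbeta)-\ell(\bbar)+\sigma^2\}$. There is thus a constant $C_1$ such that $h_T(\bbeta)>C_1\sigma^2H$ implies $\Lambda(\bbeta)\le e^{-H}\Lambda(\bbeta^*)$. For these $\bbeta$ we set $\widetilde\Lambda(\bbeta)=0$, and \eqref{eq:lik} holds.

For any other $\bbeta$, let $\bv=\bbeta-\bbar$, $\lambda=h_T(\bbeta)/(2\sigma^2)\le C_1H$ and $q=\|X\bv\|_2^2/h_T(\bbeta)$. As $\ell$ is quadratic, $\Lambda(\bbeta)=\exp\{-\nabla\ell(\bbar)^T\bv/\sigma^2-\lambda q\}$. We use the function $\psi(x)=\operatorname{sign}(x)\log(1+|x|+x^2/2)$ of \citet{Catoni}, which satisfies $e^{\pm\psi(x)}\le1\pm x+x^2/2$. Set
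\[
\widetilde\Lambda(\bbeta)=\exp\Bigl\{-\frac{\bg^T\bv}{\sigma^2}-\sum_{i=1}^r\psi\Bigl(\frac{\lambda Q_i(\bv)}r\Bigr)\Bigr\},\qquad
W=\exp\Bigl\{\lambda q-\sum_{i=1}^r\psi\Bigl(\frac{\lambda Q_i(\bv)}r\Bigr)\Bigr\}.
\]
Independence and Theorem \ref{thm:sketch} give $\EE W\le e^x$ and $\EE W^{-1}\le e^x$, with $x=C\lambda^2/r$. By the Cauchy--Schwarz inequality and the choice of $r$,
\[
(\EE|W-1|)^2\le\EE W\cdot\EE(W+W^{-1}-2)\le2e^x(e^x-1)\le\zeta^2/4 .
\]
The ratio $\widetilde\Lambda(\bbeta)/\Lambda(\bbeta)$ equals $W$ times a factor due to the rounding of $\bg$, and this factor is within $\zeta/4$ of one. This proves \eqref{eq:lik}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:post}]
The total variation distance is at most $\sum\pi|\widetilde\Lambda-\Lambda|/\sum\pi\Lambda$. If $\sum\pi\widetilde\Lambda=0$, this bound is one and the first posterior may be defined arbitrarily. The first claim follows from \eqref{eq:lik} and $\sum\pi\Lambda\ge\pi(\bbeta^*)\Lambda(\bbeta^*)$. Averaging over $\bbeta^*\sim\pi$ and using $|\Theta|e^{-H}\le\delta$ gives the second.
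\end{proof}

\subsection{Proofs for Section \ref{sec:lower}}

Stopping a protocol after twenty times its cost changes its output with probability at most $0.05$. For a given input distribution, we may then fix its random choices without lowering the probability of success. It thus suffices to treat deterministic protocols that send at most $B$ bits and succeed with probability at least $0.8$. Such a protocol is a binary tree of depth at most $B$, in which each internal node is one bit sent by a specified machine. The datasets reaching a node form a product set $E_1\times\dots\times E_k$, and we call $E_j$ its $j$th \emph{side}.

\begin{proof}[Proof of Theorem \ref{thm:lower}(i)]
Let $X\sj=I_d$ for every $j$, and let $Y\sj_l\in\{-1,1\}$ have mean $\beta_l^*$. Then $\sigma=1$ and $n\lambda_{2s}=k$. Put $\mu^2=16A\log d/k\le1/4$, and take $s$ disjoint blocks of $N=\lfloor d/s\rfloor\ge16$ coordinates. Independently for each block, let $\bbeta^*$ vanish on it with probability $1/2$, and otherwise equal $\mu\be_l$ there, with $l$ uniform in the block.

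Fix $\bbeta$ and let $P_{\bbeta}$ be the law of the leaf. Consider a coordinate $l$ with $\beta_l=0$, and put $m_{jl}=\EE_{\bbeta}[Y\sj_l\mid\text{leaf}]$, which has mean zero. Since leaves are product sets, $dP_{\bbeta+\mu\be_l}/dP_{\bbeta}=\prod_j(1+\mu m_{jl})$. The inequality $-\log(1+x)\le-x+x^2$ for $|x|\le1/2$ gives
\[
\mathrm{KL}(P_{\bbeta}\|P_{\bbeta+\mu\be_l})\le\mu^2\sum_j\EE_{\bbeta}m_{jl}^2 .
\]
The divergence from a product measure is at least the sum of the marginal divergences. With Pinsker's inequality this gives $\sum_{j,l}m_{jl}^2\le2\log\{1/P_{\bbeta}(\text{leaf})\}$, where $l$ ranges over the zero coordinates. The right side has mean at most $2B$.

Now average over a uniform block, over $\bbeta$ conditioned to vanish on it, and over $l$ in the block. The average divergence is at most $4\mu^2B/(sN)\le8\mu^2B/d$. Suppose that $B\le d/(1024\mu^2)$. The average total variation distance is then at most $1/16$.

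Call a nonzero block located if $\bhat$ is at distance less than $\mu/2$ from $\bbeta^*$ on it. The balls of radius $\mu/2$ around the points $\mu\be_l$ are disjoint. On average over blocks, a nonzero block is thus located with probability at most $1/N+1/16\le1/8$. The expected number of located blocks is at most $s/16$, so fewer than $s/4$ are located with probability at least $3/4$. At least $s/2$ blocks are nonzero with probability at least $1/2$. Hence $\|\bhat-\bbeta^*\|_2^2>\mu^2s/16=As\log d/k$ with probability at least $1/4$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}(ii)]
Take $n=4s$ independent $N(\bm 0,I_d)$ rows and Gaussian errors with $\sigma=d^{-4}$. Divide the rows as evenly as possible, so that $n_j\le5s/\log d$. Let $\pi$ be uniform on the vectors with $s$ entries equal to $s^{-1/2}$ and all others zero, and draw $\bbeta^*$ from $\pi$.

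With probability at least $0.99$, the design satisfies the range conditions and $n\lambda_{2s}\ge d^{-3}$, by Lemma \ref{lem:eig}. The bound in \eqref{eq:target} is then below $1/(2s)$, while distinct points in the support of $\pi$ have squared distance at least $2/s$. So we may assume that the protocol outputs $\bbeta^*$ exactly with probability at least $0.8$.

Let $L=460$ and $q=\lfloor c_Ld\rfloor$, where $c_L$ is the constant of Lemma \ref{lem:sub}. If the constant $c$ in the theorem is small enough, then $s\le c_Ld$ and $q\ge L$. We assume $B\le qs$ and derive a contradiction.

Let $P_0$ be the law under which all entries of $X$ and $\bY$ are independent standard Gaussians. The law of the data given $\bbeta$ has density $e^{\|\bY\|_2^2/2}\prod_jK_j(\bbeta)$ with respect to $P_0$, where
\[
K_j(\bbeta)=\sigma^{-n_j}\exp\bigl\{-\|\bY\sj-X\sj\bbeta\|_2^2/(2\sigma^2)\bigr\}\le e^{20s}.
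\]
Let $E$ be an event of positive probability concerning machine $j$. Call $\bbeta$ \emph{exceptional} for $E$ if
\[
\EE_0[K_j(\bbeta)\mid E]>4^{n_j}P_0(E)^{-1/q}.
\]
We claim that the exceptional vectors have $\pi$-probability at most $e^{(20-L)s}$.

The claim is trivial if $n_j=0$. Otherwise suppose that it fails, and let $\pi'$ be $\pi$ conditioned on the exceptional set. Consider vectors $\bbeta_1,\dots,\bbeta_q$ with Gram matrix $G$. Integrating one row of the design out of $\prod_iK_j(\bbeta_i)$ gives $(2\pi)^{q/2}$ times a value of the $N(\bm 0,G+\sigma^2I)$ density. Hence
\begin{equation}\label{eq:det}
\EE_0\prod_{i=1}^qK_j(\bbeta_i)\le\det(G+\sigma^2I)^{-n_j/2}\le\prod_{i=1}^q(\sigma^2+d_i^2)^{-n_j/2},
\end{equation}
where $d_i$ is the distance from $\bbeta_i$ to the span of its predecessors. The second inequality follows by applying Gram--Schmidt to the vectors $(\bbeta_i,\sigma\be_i)\in\RR^{d+q}$. Integrate $\bbeta_q,\dots,\bbeta_1$ in turn against $\pi'$. By Lemma \ref{lem:sub}, each factor contributes at most
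\[
2^{n_j}+e^{20s}\,e^{-Ls}/e^{(20-L)s}=2^{n_j}+1\le4^{n_j}.
\]
Thus $\overline K=\int K_j\,d\pi'$ satisfies $\EE_0\overline K^{\,q}\le4^{n_jq}$. H\"older's inequality gives $\EE_0[\overline K\mid E]\le4^{n_j}P_0(E)^{-1/q}$. This contradicts the definition of $\pi'$ and proves the claim.

For each $\bbeta$, stop the protocol at the first node at which one of the following holds:
\begin{enumerate}
\item[(a)] the node has $P_0$-probability below $2^{-B}e^{-Ls}$;
\item[(b)] $\bbeta$ is exceptional for one of its sides;
\item[(c)] the node is a leaf.
\end{enumerate}
Neither (a) nor (b) holds at the root, because $\EE_0K_j(\bbeta)\le1$ by \eqref{eq:det} with one vector. Any other stopping node differs from its parent in one side only, and neither (a) nor (b) holds at the parent. Bounding $K_j$ by $e^{20s}$ on the changed side, we get at every stopping node
\[
\prod_j\EE_0[K_j(\bbeta)\mid E_j]\le e^{20s}\,4^{n}\,(2^Be^{Ls})^{1/q}\le e^{28s}.
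\]

Let $F_{\bbeta}$ be the event of stopping by (a) or (b), or at a leaf with output $\bbeta$. It is a disjoint union of stopping nodes, and it contains the event that the protocol outputs $\bbeta$. There are at most $2^{B+1}$ nodes, and at most $B\le d^2\le e^{2s}$ new sides appear along any path. Lemma \ref{lem:sub} also shows that each point has $\pi$-probability at most $e^{-Ls}$. Therefore
\[
\int P_0(F_{\bbeta})\,d\pi(\bbeta)\le2e^{-Ls}+Be^{(20-L)s}+e^{-Ls}\le4e^{(22-L)s}.
\]
Under the true model, Markov's inequality gives $\|\bY\|_2^2\le800s$ with probability at least $0.99$. The probability of success is thus at most $0.01+e^{400s}e^{28s}\cdot4e^{(22-L)s}<0.02$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lowerlik}]
Let $\bv\in\Theta$. The logarithms of the ratios at $\pm\bv$ are $\pm\bY^TX\bv-\|X\bv\|_2^2/2$. Since $\|X\bv\|_2^2\le2s$, both are at least $-2s$ except with probability $2e^{-s/4}$. Their sum is $-\|X\bv\|_2^2$. The center can therefore estimate $\|X\bv\|_2^2$ with error at most $2\log4<3$, except with probability $2c+2e^{-s/4}\le1/5120$.

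Let $t=\lfloor s/2\rfloor$, $p=\min(\lfloor c_1s^2\rfloor,\lfloor d/2\rfloor)$ and $N=\lfloor d/(2p)\rfloor$, where $c_1$ is a small constant. For large $s$ we have $p\ge t\vee4$. For some constant $C_1$, at least half of all $p\times p$ sign matrices have operator norm at most $C_1\sqrt p$. Consider $N$-tuples $A=(A_1,\dots,A_N)$ of such matrices. By Hoeffding's inequality, a Hamming ball of relative radius $1/4$ contains at most a fraction $e^{-Np^2/8}$ of all tuples of sign matrices. Greedy selection thus gives at least $2^{-N}e^{Np^2/8}\ge e^{Np^2/16}$ tuples, any two of which differ in at least a quarter of their entries.

To each selected tuple associate a design $X_A$ for which $X_A^TX_A$ is block diagonal with blocks
\[
\begin{pmatrix}I_p&A_i/(C_1\sqrt p)\\A_i^T/(C_1\sqrt p)&I_p\end{pmatrix},\qquad i=1,\dots,N,
\]
and equals the identity on the remaining coordinates. This matrix lies between $0$ and $2I$.

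Draw $\bv=(\bu,\bw)$ on a uniform block $i$, where $\bu,\bw\in\RR^p$ carry random signs on independent uniform sets of size $t$. For selected tuples $A\ne A'$, the variable $Z=\bu^T(A_i-A_i')\bw$ satisfies $\EE Z^2\ge t^2$. Two applications of Khintchine's inequality give $\EE Z^4\le9(4t^2)^2$. By the Paley--Zygmund inequality, $|Z|\ge t/2$ with probability at least $1/256$. On that event, if $c_1$ is small,
\[
\bigl|\|X_A\bv\|_2^2-\|X_{A'}\bv\|_2^2\bigr|\ge t/(C_1\sqrt p)>6 .
\]
By Markov's inequality, with probability at least $0.9$ the center's error is below $3$ for all but a fraction less than $1/512$ of the vectors $\bv$. Its output then determines $A$. Taking $A$ uniform among the selected tuples, we get $2^B\ge0.8\,e^{Np^2/16}$. The theorem follows because $Np^2\ge dp/4$.
\end{proof}

\appendix

\section{Auxiliary Lemmas for Estimation and Inference}

\begin{lemma}\label{lem:noise}
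Under Condition \ref{con:glm}(i), inequality \eqref{eq:noise} holds with probability at least $1-\delta/3$.
\end{lemma}

\begin{proof}
Let $m=\min(2s,d)$. For each set of $m$ columns of $X$, the unit sphere of their span has a $1/2$-net with at most $5^m$ points. The supremum of $\beps^T\bu$ over the sphere is at most twice its maximum over the net. The failure probability is therefore at most $(5ed/m)^m\exp\{-\omega^2/(8\sigma^2)\}$. This is at most $\delta/3$ when the constant in $\omega^2$ is large.
\end{proof}

\begin{lemma}\label{lem:err}
In the setting of Proposition \ref{prop:agg}, suppose that \eqref{eq:valid} and \eqref{eq:agg} hold. Let $\bbeta^*$ satisfy
\[
|\nabla\ell(\bbeta^*)^T(\bbeta-\bbeta^*)|\le\omega\|X(\bbeta-\bbeta^*)\|_2\qquad\text{for all }\bbeta\in\Theta,
\]
and suppose that $\kappa\|X(\bbeta^\circ-\bbeta^*)\|_2^2\le\eta$ for some $\bbeta^\circ\in\Theta$. Then
\[
\|X(\bhat-\bbeta^*)\|_2^2\le C\kappa(\omega^2+\eta),\qquad \ell(\bbeta^*)-\ell(\bbar)\le C(\omega^2+\eta).
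\]
\end{lemma}

\begin{proof}
Let $x_t=\|X(\bbeta_t-\bbeta^*)\|_2$. Convexity gives $\ell(\bbeta^*)-\ell(\bbar)\le\omega\sum_tc_tx_t$. The bound $\varphi_i''\le\kappa$ gives $\ell(\bbeta^\circ)\le\ell(\bbeta^*)+\omega\sqrt\eta+\eta/2$. By \eqref{eq:valid}, $h_t(\bbeta^\circ)\ge x_t^2/2-\eta$. Inserting these bounds in \eqref{eq:agg} at $\bbeta^\circ$, we obtain
\[
\sum_tc_t\Bigl(\frac{x_t^2}{64}-\omega x_t\Bigr)\le\omega\sqrt\eta+2\eta .
\]
Since $\omega x\le x^2/128+32\omega^2$, this implies $\sum_tc_tx_t^2\le C(\omega^2+\eta)$. The first claim follows from $c_T=1/(4\kappa)$. The second follows from the convexity bound and the Cauchy--Schwarz inequality.
\end{proof}

\section{Auxiliary Lemmas for the Lower Bounds}

\begin{lemma}\label{lem:eig}
Let $2s\le d$, and let $X$ be a $4s\times d$ matrix of independent standard Gaussians. With probability at least $1-1/d$, we have $\|X\bv\|_2^2\ge d^{-3}$ for all $2s$-sparse unit vectors $\bv$.
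\end{lemma}

\begin{proof}
The distance from one column to the span of $2s-1$ others is distributed as the length of a standard Gaussian vector in $\RR^{2s+1}$. It is below $1/d$ with probability at most $d^{-(2s+1)}$. There are at most $d^{2s}$ such choices of columns, so all these distances are at least $1/d$ with probability at least $1-1/d$. A $2s$-sparse unit vector has an entry of squared size at least $1/(2s)\ge1/d$, and the bound follows.
\end{proof}

\begin{lemma}\label{lem:sub}
For each $L>0$ there is $c_L\in(0,1/2)$ with the following property. Let $s,q\le c_Ld$, and let $\bbeta$ be uniform on the vectors with $s$ entries equal to $s^{-1/2}$ and all others zero. For every subspace $\mathcal U$ of dimension at most $q$,
\[
\PP\{\dist(\bbeta,\mathcal U)<1/2\}\le e^{-Ls}.
\]
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection onto $\mathcal U$. Draw the support $i_1,\dots,i_s$ without replacement, and start from $\bu_0=\bm 0$. Call step $t$ bad if $P_{i_ti_t}>1/8$ or $(P\bu_{t-1})_{i_t}>1/8$. Set $\bu_t=\bu_{t-1}$ at a bad step and $\bu_t=\bu_{t-1}+\be_{i_t}$ otherwise.

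We have $\operatorname{tr}P\le q$ and $\|P\bu_{t-1}\|_2^2\le s$. Given the past, each step is therefore bad with probability at most $p=(8q+64s)/(d-s)\le144c_L$. More than $s/16$ steps are bad with probability at most $2^sp^{s/16}$, which is at most $e^{-Ls}$ when $c_L$ is small.

A step that is not bad increases $\|P\bu_t\|_2^2$ by at most $3/8$. If at most $s/16$ steps are bad, then $\|P\bbeta\|_2\le\sqrt{3/8}+1/4<\sqrt3/2$. Since $\bbeta$ is a unit vector, its distance from $\mathcal U$ then exceeds $1/2$.
\end{proof}

\end{document}
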